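\documentclass[11pt]{article}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf 1}

\title{Averaging, symplectic reduction, and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Khesin described the average of a natural Hamiltonian system with one fast frequency as a symplectic reduction. We justify this description for torus bundles of any rank, with arbitrary resonances. The initial data whose true and reduced motions separate by more than $\rho$ during a time of order $1/\epsilon$ have measure $O(\epsilon/\rho^2+\sqrt\epsilon)$, and both terms are sharp. For these systems this improves Neishtadt's bound $O(\sqrt\epsilon/\rho)$. No transversality or genericity is assumed. The same estimate holds for the approximation by Euler equations on central extensions.
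\end{abstract}

\tableofcontents

\section{Introduction}

A spinning body, or a charged particle in a short wave, has fast angles and slowly changing remaining coordinates. The slow motion is usually computed by averaging over the angles. For a natural Hamiltonian system with one fast angle, Yang and Khesin \cite{YK} gave this computation a geometric form: average over the fibers of a circle bundle, then perform symplectic reduction. The outcome is a natural system with a magnetic term and an amended potential, and it follows the true motion within $O(\epsilon)$ for a time $1/\epsilon$. Their proof rests on the classical one-frequency theorem, so the frequency has to stay away from zero. They note that the reduction makes sense for any torus, but that resonances obstruct the approximation.

Below we find how much of the approximation survives when there are any number of frequencies and no condition is placed on the resonances. The following statement combines Theorems \ref{thm:main} and \ref{thm:sharp}.

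\begin{theorem}\label{thm:intro}
Consider a slow-fast natural system on a principal $T^k$-bundle, $k\ge1$, with initial data in a compact set, on a time interval of order $1/\epsilon$. For every $\rho>0$, the initial data for which the true motion deviates by more than $\rho$ from the averaged and reduced one have measure at most
\begin{equation}\label{eq:intro}
C\Big(\frac{\epsilon}{\rho^2}+\sqrt\epsilon\Big).
\end{equation}
For every $k$ there is a system for which this measure is also at least $c(\epsilon/\rho^2+\sqrt\epsilon)$, for all small $\epsilon$ and all $C\sqrt\epsilon\le\rho\le c$.
\end{theorem}

Thus outside a set of measure $\varkappa\ge C\sqrt\epsilon$ the error is $O(\sqrt{\epsilon/\varkappa})$. In particular, it is $O(\epsilon^{1/4})$ outside a set of measure $O(\sqrt\epsilon)$. The second result of \cite{YK} extends in the same way (see Theorem \ref{thm:euler}).

\begin{theorem}
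If the base is a Lie group and the averaged data are left-invariant, then the true motion follows the Euler equation on a central extension of the Lie algebra by $\R^k$, with the estimate \eqref{eq:intro}.
\end{theorem}

That the measure in question tends to zero for fixed $\rho$ goes back to Anosov \cite{An} and Kasuga \cite{Ka}. The best quantitative result known to us for arbitrary $k$ is Neishtadt's bound $C\sqrt\epsilon/\rho$ for systems with a nondegenerate frequency map \cite{N76}. It cannot be improved if non-Hamiltonian perturbations are allowed, see \cite{LM} and \cite[\S6.1.9]{AKN}. The bound \eqref{eq:intro} is of smaller order throughout the range $\sqrt\epsilon\ll\rho\ll1$. Outside a set of measure $O(\sqrt\epsilon)$, Neishtadt's bound gives only an error $O(1)$.

More is known for two frequencies when the averaged motion crosses the resonances transversally. Under an additional Morse-type condition, the error is $O(\sqrt\epsilon\,|\ln\epsilon|)$ outside a set of measure $O(\sqrt\epsilon)$ \cite{N75}. For analytic systems with degeneracies of multiplicity $l>1$, Pronchatov \cite{Pr} obtained the sharp error $\epsilon^{\frac14+\frac1{2(l+1)}}$ outside such a set. See \cite{N14} for a survey and \cite{NO,GNO} for recent work. The shape of \eqref{eq:intro} therefore has precedents in the transversal two-frequency theory, and we claim no novelty in that case. Here resonances may intersect, and the averaged motion may be tangent to them or run along them.

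From this literature we take the regularization of small denominators, the pendulum model of a resonance, and the idea of measuring capture by phase flux \cite{N76,N05,N14}. We add two estimates. The first bounds the flux into the oscillatory domains of the pendulum, however degenerate they are (Lemma \ref{lem:capture}). The second is a virial-type inequality for trajectories that are not captured (Lemma \ref{lem:virial}). It turns the usual $L^1$ bound on the error into a weak $L^2$ bound.

\smallskip

Sections \ref{sec:red} and \ref{sec:main} describe the reduced system and derive the main theorem from a local estimate. Section \ref{sec:ext} treats central extensions, Section \ref{sec:proof} proves the local estimate, and Section \ref{sec:ex} contains the examples. We keep the assumption of \cite{YK} that the oscillating part of the Hamiltonian has order $\epsilon$.

\section{Symplectic reduction of slow-fast natural systems}\label{sec:red}

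Let $\T=(\R/2\pi\mathbb Z)^k$, with Lie algebra $\mathfrak t=\R^k$, and let $B$ be a manifold with a fixed locally finite atlas. For each small $\epsilon>0$ consider a principal $\T$-bundle $\pi:Q\to B$ and a natural Hamiltonian $H$ on $T^*Q$. In a trivialization $(q,\phi)$ we write covectors as $\epsilon^{-1}p\,dq+\gamma\,d\phi$. The symplectic form is then $\epsilon^{-1}dq\wedge dp+d\phi\wedge d\gamma$, and $\gamma\in\mathfrak t^*$ is the momentum map.

\begin{definition}
The system is \emph{slow-fast of class $C^r$} if over every chart there is a trivialization in which
\[
H=H_0(q,p,\gamma)+\epsilon H_1(q,p,\gamma,\phi),\qquad \int_\T H_1\,d\phi=0,
\]
with the following properties. Each of $H_0,H_1$ is a quadratic form in $(p,\gamma)$ plus a potential. The coefficients are bounded in $C^r$, and the quadratic form of $H_0$ is positive definite, uniformly in $\epsilon$ over compact subsets of the chart.
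\end{definition}

The coefficients may depend on $\epsilon$, and the bundle need not be trivial. For $k=1$ and $B=\R^\ell$ this includes the systems of \cite[Section 5.2]{YK}. We use the slow time $t$, equal to $\epsilon$ times the original time. The equations of motion are
\begin{equation}\label{eq:ham}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad \dot\gamma=-\partial_\phi H_1,\qquad \dot\phi=\epsilon^{-1}\partial_\gamma H .
\end{equation}
They preserve the measure $\mes=dq\,dp\,d\gamma\,d\phi$, a constant multiple of the Liouville measure.

The function $H_0$ is the $\T$-average of $H$, so it is defined globally. Completing the square gives
\[
H_0=\tfrac12(P,P)_B+\tfrac12\langle\gamma,\mathbb I(q)^{-1}\gamma\rangle+U_0(q),\qquad P=p+\langle\gamma,a(q)\rangle,
\]
where $a$ is a local $\mathfrak t$-valued 1-form. The invariant metric defined by $H_0$ has fiber inertia operator $\mathbb I$ and mechanical connection $\mathcal A=d\phi-a/\epsilon$. Our covector equals $\epsilon^{-1}\pi^*P+\langle\gamma,\mathcal A\rangle$. Hence
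\[
\Pi=(q,P,\gamma):T^*Q\to T^*B\times\mathfrak t^*
\]
is a globally defined quotient map. Define the $\mathfrak t$-valued 2-form $\beta$ on $B$ by $\pi^*\beta=\epsilon\,d\mathcal A$, and use the same letter for its pull-back to $T^*B$.

\begin{proposition}[cf. \cite{MMOPR}, {\cite[Theorem 3.6]{YK}}]
In slow time, the reduction of the averaged system at $\gamma=\mu$ is the natural system on $T^*B$ with
\[
\omega_\mu=\omega_{can}-\langle\mu,\beta\rangle,\qquad
H_\mu=\tfrac12(P,P)_B+U_0(q)+\tfrac12\langle\mu,\mathbb I(q)^{-1}\mu\rangle .
\]
\end{proposition}

\begin{proof}
Locally this is the system with Hamiltonian $H_0(q,p,\mu)$ and symplectic form $dq\wedge dp$. Substitute $p=P-\langle\mu,a\rangle$ and use $\beta=-da$.
\end{proof}

These systems, for all $\mu$, form the \emph{reduced flow} $\Phi^t$ on $T^*B\times\mathfrak t^*$.

\section{Averaging-reduction procedure for many frequencies}\label{sec:main}

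Fix a Riemannian distance on $T^*B\times\mathfrak t^*$, a compact subset $\mathcal K$ of this space, and $T>0$. Assume that the sets $\Phi^t(\mathcal K)$, $0\le t\le T$, are defined and lie in a compact set independent of $\epsilon$. For compact $B$ this follows from conservation of energy. For the solution $X(t)$ of \eqref{eq:ham} with $X(0)=X$, put
\[
\Err(X)=\sup_{0\le t\le T}\dist\big(\Pi X(t),\Phi^t(\Pi X)\big),
\]
with $\Err(X)=\infty$ if the solution does not exist up to time $T$.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is $r$ such that, for any slow-fast natural system of class $C^r$, all sufficiently small $\epsilon$ and all $\rho>0$,
\[
\mes\{X\in\Pi^{-1}(\mathcal K):\ \Err(X)>\rho\}\le C\Big(\frac\epsilon{\rho^2}+\sqrt\epsilon\Big),
\]
where $C$ does not depend on $\epsilon$ or $\rho$.
\end{theorem}

We deduce this from the following local estimate, in which the frequencies $w$ serve as coordinates.

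\begin{theorem}\label{thm:local}
For every $k\ge1$ there is $r$ with the following property. Let $x=(z,w)\in\R^d\times\R^k$ and $0<\epsilon\le1$. Let $b(x)\in\R^k$, a symmetric matrix $A(x)\ge C_0^{-1}$, and a function $W(x,\phi)$ have $C^r$-norms at most $C_0$. Consider a measurable family of $C^1$ curves $(x(t),\phi(t))$, $0\le t\le T$, indexed by a measure space $(\mathcal X,\mes)$. Suppose that along each curve
\[
|x|\le C_0,\quad |\dot z|\le C_0,\quad |\dot w-b+A\,\partial_\phi W|\le C_0\epsilon,\quad |\dot\phi-w/\epsilon|\le C_0,
\]
and that for each $t$ the distribution of $(x(t),\phi(t))$ has Lebesgue density at most $C_0$. Then for all $\rho>0$
\[
\mes\Big\{\sup_{t\le T}\Big|\int_0^t\partial_\phi W\,dt\Big|>\rho\Big\}\le C\Big(\frac\epsilon{\rho^2}+\sqrt\epsilon\Big),\qquad C=C(k,d,T,C_0).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to bound the measure of $\{\Err>C\rho\}$ for $\sqrt\epsilon\le\rho\le\epsilon^{1/4}$. Smaller values of $\rho$ are trivial, and larger ones follow by monotonicity.

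Let $\mathcal K_1$ be a compact neighborhood of a compact set containing all $\Phi^t(\mathcal K)$. Cover it by finitely many compact pieces, each lying over one chart. The variables $(q,p,\gamma)$ have bounded velocities. So there is $T_0>0$ such that true and reduced solutions starting over a piece stay in a fixed compact part of its chart for $t\le T_0$.

In this chart put $z=(q,p)$, $w=\partial_\gamma H_0$ and $A=\partial^2_\gamma H_0>0$. The map $\gamma\mapsto w$ is affine and invertible. By \eqref{eq:ham}, the solutions starting over the piece satisfy the hypotheses of Theorem \ref{thm:local} on $[0,T_0]$, with
\[
W=H_1,\qquad b=\partial_qw\cdot\partial_pH_0-\partial_pw\cdot\partial_qH_0 .
\]
Here we increase $r$ by one and extend $b,A,W$ to all $x$ by cutoffs. The density bound is Liouville's theorem.

We obtain a set $E\subset\Pi^{-1}(\mathcal K_1)$ with $\mes E\le C(\epsilon/\rho^2+\sqrt\epsilon)$, outside which $|\gamma(t)-\gamma(0)|\le\rho$ for $t\le T_0$. For such a solution, $z$ obeys the reduced equations up to an error $O(\rho+\epsilon)$. Gronwall's inequality gives
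\begin{equation}\label{eq:step}
\dist\big(\Pi X(t),\Phi^t(\Pi X)\big)\le C\rho,\qquad t\le T_0,\quad X\in\Pi^{-1}(\mathcal K_1)\setminus E .
\end{equation}

Discard the initial points whose solutions lie in $E$ at one of the times $iT_0\le T$. By Liouville's theorem their measure is at most $(1+T/T_0)\mes E$. The maps $\Phi^t$, $t\le T_0$, are uniformly Lipschitz on $\mathcal K_1$. For the remaining points, \eqref{eq:step} and induction on $i$ therefore give an error at most $C_i\rho$ up to time $iT_0$. As $\rho\le\epsilon^{1/4}$ is small, the solution is still over $\mathcal K_1$ at that time, and the induction continues up to time $T$.
\end{proof}

\begin{remark}
The quadratic dependence on momenta plays no role in the estimate. The same argument applies to any smooth $H_0(q,p,\gamma)+\epsilon H_1(q,p,\gamma,\phi)$ with $\partial_\gamma^2H_0>0$, since $\gamma\mapsto w$ is then a local diffeomorphism.
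\end{remark}

\section{Central extensions}\label{sec:ext}

Suppose that $B=G$ is a Lie group, that $(\cdot,\cdot)_B$ and $\beta$ are left-invariant, and that $\mathbb I$ and $U_0$ are constant. No invariance is required of $H_1$. The value $\beta_e$ at the identity is a 2-cocycle. It defines the central extension $\widehat{\mathfrak g}=\mathfrak g\oplus\mathfrak t$, with bracket $[(u,u_0),(v,v_0)]=([u,v],\beta_e(u,v))$. Let $\nu\in\mathfrak g^*$ be the left translate of $P$ to the identity.

\begin{theorem}\label{thm:euler}
Fix $T$ and a compact set $\mathcal K$, and let $\epsilon$ be small. Outside a subset of $\Pi^{-1}(\mathcal K)$ of measure at most $C(\epsilon/\rho^2+\sqrt\epsilon)$, the curve $(\nu(t),\gamma(t))\in\widehat{\mathfrak g}^*$ of the true system stays within $\rho$, for $0\le t\le T$, of the solution of the Euler equation on $\widehat{\mathfrak g}^*$ with Hamiltonian $\frac12(\nu,\nu)$ and the same initial value.
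\end{theorem}

\begin{proof}
By \cite[Theorem 7.2.1]{MMOPR}, the Poisson quotient of $(T^*G,\omega_\mu)$ by left translations is $\mathfrak g^*$ with the bracket
\[
\{f,g\}(\nu)=-\langle\nu,[df,dg]\rangle-\langle\mu,\beta_e(df,dg)\rangle .
\]
This is the Lie--Poisson bracket of $\widehat{\mathfrak g}^*$ on the slice $\gamma=\mu$. Since $H_\mu=\frac12(\nu,\nu)+\mathrm{const}$, the reduced flow projects to the Euler flow. Reduced solutions have constant speed in a complete metric, so they stay in a compact set for $t\le T$. Theorem \ref{thm:main} applies, and the map $(q,P)\mapsto\nu$ is Lipschitz on compact sets.
\end{proof}

\section{Averaging through resonances}\label{sec:proof}

In this section we prove Theorem \ref{thm:local}.

\subsection{Decomposition into resonances}

Put $\delta=\sqrt\epsilon$, $s=t/\delta$ and $y=w/\delta$. A prime denotes $d/ds$, except on auxiliary functions of one variable, where it is the ordinary derivative. We may assume that $W$ has zero mean in $\phi$.

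The indices $n,j$ run over the primitive vectors of $\mathbb Z^k$, one from each pair $\pm n$. Write $y_n=n\cdot y$ and $\theta_n=n\cdot\phi$. Grouping the Fourier modes gives $W=\sum_nV_n(x,\theta_n)$, where each $V_n$ has zero mean in its angle. Denoting the derivative in that angle by $\partial$, we have
\begin{equation}\label{eq:scaled}
x'=O(\delta),\qquad y'=b-\sum_nAn\,\partial V_n+O(\delta^2),\qquad\phi'=y+O(\delta).
\end{equation}
Let $\alpha\ge k+4$ be an integer to be chosen, and take $r=2\alpha+4$. By the decay of Fourier coefficients there is a constant $C_1$ such that $V_n$ and $(n\cdot An)V_n$, together with their derivatives of order at most two, are bounded by $\sigma_n^2$, where
\[
\sigma_n=C_1|n|^{-\alpha}.
\]
We write $f\lesssim g$ if $f\le C|n|^Ng$. Here $N$ is an absolute constant, independent of $\alpha$, and $C$ depends only on $k,d,T,C_0,\alpha$. In particular $\sigma_n\lesssim1$. Set
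\[
Z_n=\sup_{0\le s\le T/\delta}\Big|\int_0^s\partial V_n(x,\theta_n)\,ds\Big| .
\]

\begin{proposition}\label{prop:one}
Let $1\le\lambda\le\delta^{-1/2}$. For each $n$ there are a set $\mathcal C_n\subset\mathcal X$ and a function $F_n\ge0$ on $\mathcal X$ such that
\[
\mes\mathcal C_n\lesssim\sigma_n^{1/8}\delta,\qquad
\int_{\mathcal X}F_n\lesssim\frac{\sigma_n^{1/2}}\lambda,\qquad
Z_n\lesssim\sigma_n\lambda+F_n\ \text{ outside }\mathcal C_n .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose $\alpha>8(N+k+1)$ and sum over $n$. Outside a set of measure $C\delta$ we obtain
\[
\sup_t\Big|\int_0^t\partial_\phi W\,dt\Big|\le\delta\sum_n|n|Z_n\le\delta(C\lambda+F),\qquad\int_{\mathcal X}F\le C/\lambda .
\]
By Chebyshev's inequality, $\mes\{F>\lambda\}\le C/\lambda^2$. This proves the theorem for $\rho=(C+1)\delta\lambda$ with $1\le\lambda\le\delta^{-1/2}$. Smaller $\rho$ are trivial because $\mes\mathcal X\le C$, and larger $\rho$ follow by monotonicity.
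\end{proof}

It remains to prove the proposition. Fix $n$ and write $\sigma=\sigma_n$. If $\sigma<\delta$, then $Z_n\le\sigma^2T/\delta\le T\sigma$ and we are done. So we assume from now on that $\delta\le\sigma$.

\subsection{Reduction to a pendulum}

We first remove the other resonances from the equations. Let $\kappa(v)=v/(K^2+v^2)$, and let $\widehat V_j$ be the zero-mean primitive of $V_j$ in its angle. Define
\[
\tilde y=y+\sum_{j\ne n}Aj\,V_j\,\kappa(y_j),\qquad
\tilde\phi=\phi+\sum_{j\ne n}Aj\,\widehat V_j\,\kappa(y_j)^2,\qquad \tilde x=(z,\delta\tilde y).
\]
For fixed $z$, the two sums are $O(1/K)$ in $C^1$ as functions of $(y,\phi)$. Fix $K\ge1$, independently of $n$ and $\epsilon$, so that their $C^1$-norm is at most $1/2$. Then $(x,\phi)\mapsto(\tilde x,\tilde\phi)$ is a diffeomorphism with Jacobian bounded below, so $(\tilde x,\tilde\phi)$ also has bounded density at each time. Moreover $|\tilde y-y|\le1$. Put
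\[
R=\sum_{j\ne n}\frac{|j|^{-2k-3}}{1+\tilde y_j^2},\qquad \tilde y_j=j\cdot\tilde y .
\]
We claim that
\begin{equation}\label{eq:partial}
\tilde y'=b(\tilde x)-A(\tilde x)n\,\partial V_n(\tilde x,n\cdot\tilde\phi)+O(\delta^2+R),\qquad
\tilde\phi'=\tilde y+O(\delta+R).
\end{equation}

Indeed, differentiate using \eqref{eq:scaled}. In $\tilde y'$, the $j$-th term of the correction combines with $-Aj\,\partial V_j$ to give
\[
Aj\,\partial V_j\,\big(y_j\kappa(y_j)-1\big)+O\big(|j|^2\sigma_j^2(\delta|\kappa(y_j)|+|\kappa'(y_j)|)\big).
\]
In $\tilde\phi'-\tilde y$, apart from the $O(\delta)$ in \eqref{eq:scaled}, the $j$-th term is
\[
Aj\,V_j\,\kappa(y_j)\big(y_j\kappa(y_j)-1\big)+O\big(|j|^2\sigma_j^2(\delta\kappa(y_j)^2+|\kappa(y_j)\kappa'(y_j)|)\big).
\]
Each of $|y_j\kappa-1|$, $|\kappa'|$ and $\kappa^2$ is at most $C/(1+y_j^2)\le C|j|^2/(1+\tilde y_j^2)$, and $\delta|\kappa|\le\delta^2+\kappa^2$. The same bounds give $|\tilde x-x|\le C(\delta^2+R)$ and $|\tilde\phi-\phi|\le CR$. This allows us to replace $(x,\phi)$ by $(\tilde x,\tilde\phi)$ in the remaining terms, and \eqref{eq:partial} follows.

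Let $\xi$ be the orthogonal projection of $\tilde x$ to the resonant hyperplane $\{n\cdot w=0\}$. It ranges over a fixed ball. Put $Y=n\cdot\tilde y$ and $\Theta=n\cdot\tilde\phi$, so that $|\tilde x-\xi|\le\delta|Y|$. Define
\begin{gather*}
L=n\cdot b(\xi),\qquad m=n\cdot A(\xi)n\ge C_0^{-1},\qquad V=mV_n(\xi,\Theta),\\
U=V-L\Theta,\qquad h=\tfrac12Y^2+V+2\sigma^2 .
\end{gather*}
Note that $\frac12Y^2+\sigma^2\le h\le\frac12Y^2+3\sigma^2$. Since $\delta\le\sigma$, equations \eqref{eq:partial} give a perturbed pendulum with torque $L$:
\begin{equation}\label{eq:pend}
\begin{gathered}
Y'=-U_\Theta+e_1=L-V_\Theta+e_1,\qquad\Theta'=Y+e_2,\qquad|\xi'|\le C\delta,\\
|e_1|\lesssim\delta\sqrt h+R,\qquad|e_2|\lesssim\delta+R .
\end{gathered}
\end{equation}

We record how to integrate over the family of curves. The density bound and $d\tilde x=(\delta/|n|)\,d\xi\,dY$ show that, for $g(\xi,Y,\Theta)\ge0$,
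\begin{equation}\label{eq:mean}
\langle g\rangle:=\int_{\mathcal X}\int_0^{T/\delta}g\,ds\le C\int g\,d\xi\,dY\,d\Theta .
\end{equation}
Let $y_j^*(\xi)$ be the value of $\tilde y_j$ at $Y=0$, and put
\[
R_*(\xi)=\sum_{j\ne n}\frac{|j|^{-2k-1}}{1+(y_j^*)^2}.
\]
Since $|\tilde y_j-y_j^*|\le|j||Y|$, we have $R\le CR_*$ for $|Y|\le2\sigma$. For $j\ne n$, the component of $j$ orthogonal to $n$ has length at least $1/|n|$. Hence $\int(1+\tilde y_j^2)^{-3/4}d\xi\le C|n|\delta$ for each fixed $Y$. Summing over $j$, and using $|(y_j^*)'|\le C|j|$ for the last inequality, we obtain
\begin{equation}\label{eq:R}
\int R\,d\xi\lesssim\delta\ \text{ for each }Y,\qquad
\int\big(R_*+R_*^{3/4}\big)d\xi\lesssim\delta,\qquad
\big\langle|R_*'|\,\one_{|Y|\le2\sigma}\big\rangle\lesssim\sigma\delta .
\end{equation}

\subsection{Capture into resonance}

The oscillatory domains of the frozen pendulum are described by the depth of the wells of $U$. Define
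\[
D_\pm(\xi,\Theta)=\max_{0\le\psi\le2\pi}\big(U(\xi,\Theta\pm\psi)-U(\xi,\Theta)\big),\qquad D=\min(D_+,D_-).
\]
These functions are Lipschitz, nonnegative, and periodic in $\Theta$. We need to control the motion of the boundary $Y=\pm\sqrt{2D}$. For this we use a one-sided relative of Glaeser's inequality \cite{Gl}.

\begin{lemma}\label{lem:sqrt}
Let $g\ge0$ be continuous on a compact interval $\Delta$, with $g''\ge-M$ in the sense of distributions, $M>0$. Then
\[
\Var_\Delta\sqrt g\le4\max\sqrt g+2\sqrt M\,|\Delta| .
\]
\end{lemma}

\begin{proof}
By mollification and lower semicontinuity of the variation, we may assume $g$ smooth and positive. For $f=\sqrt g$ and $c=\sqrt{M/2}$ we have $ff''\ge-(c^2+f'^2)$. Therefore
\[
\big(f\arctan(f'/c)\big)'\ge f'\arctan(f'/c)-c\ge\tfrac\pi4(|f'|-c)-c .
\]
Integrate over $\Delta$.
\end{proof}

\begin{lemma}\label{lem:depth}
The depth $D$ has the following properties.

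$i)$ $D\le2\sigma^2$, and $D=0$ where $|L|\ge\sigma^2$.

$ii)$ $D_\Theta=-U_\Theta$ where $D>0$.

$iii)$ $U_\Theta^2\le2\sigma^2D$ where $LU_\Theta>0$.

$iv)$ With integrals taken over $\{D>0\}$, we have $\int|\partial_\Theta\sqrt D|\,d\Theta\le C\sigma$ for each $\xi$, and $\int|\nabla_\xi\sqrt D|\,d\xi\lesssim\sigma^{1/3}$ for each $\Theta$.
\end{lemma}

\begin{proof}
For $i)$--$iii)$ we may assume $L\ge0$, by symmetry. Since $U(\Theta+2\pi)=U(\Theta)-2\pi L$, we have
\[
D=D_+=\sup_{\psi\ge0}U(\Theta+\psi)-U(\Theta).
\]
This gives $i)$, because $|V|,|V_\Theta|\le\sigma^2$. The supremum is locally constant in $\Theta$ where it exceeds $U(\Theta)$, which gives $ii)$. For $iii)$, take $\psi=U_\Theta/\sigma^2$ and use $|U_{\Theta\Theta}|\le\sigma^2$.

A lower bound on second derivatives is preserved by taking maxima. Thus $D_{\Theta\Theta}\ge-2\sigma^2$ for fixed $\xi$, and Lemma \ref{lem:sqrt} gives the first part of $iv)$.

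For the second part, by Fubini's theorem it suffices to bound the variation of $\sqrt D$ along a line segment in the $\xi$-ball. Let $L^{(i)}$ denote derivatives along the segment. Then
\[
D_\pm^{(2)}\ge-2\sigma^2-2\pi|L^{(2)}|,\qquad D_\pm\le2\sigma^2+2\pi|L|,\qquad|L^{(3)}|\lesssim1 .
\]
Cut the segment into $\lesssim1/l$ intervals $\Delta$ of length at most $l=\sigma^{2/3}$. We show that $\Var_\Delta\sqrt D\lesssim\sigma$ for each of them, which gives the total $\sigma^{1/3}$. Recall that $D$ vanishes outside $\Delta_0=\Delta\cap\{|L|\le\sigma^2\}$, and that the variation of a minimum is at most the sum of the variations. Let $M=\min_\Delta|L^{(2)}|$.

If $M\le l$, then $|L^{(2)}|\lesssim l$ on $\Delta$. So $|L|\lesssim\sigma^2+l^3=2\sigma^2$ on the convex hull of $\Delta_0$. On that hull, Lemma \ref{lem:sqrt} bounds the variation of $\sqrt{D_\pm}$ by $\lesssim\sigma+l^{3/2}=2\sigma$.

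If $M>l$, then $M\le|L^{(2)}|\lesssim M$ on $\Delta$. So $L$ is convex or concave there, and $\Delta_0$ consists of at most two intervals, each of length at most $4\sigma/\sqrt M$. On each of them Lemma \ref{lem:sqrt} gives the bound $\lesssim\sigma+\sqrt{\sigma^2+M}\,\sigma/\sqrt M\lesssim\sigma$.
\end{proof}

We call a curve \emph{captured} if at some moment
\[
Y^2<2D\qquad\text{and}\qquad R_*\le\sigma^{1/2}.
\]
The second condition keeps the curve away from the other resonances at that moment. Let $\mathcal C_n$ be the set of captured curves.

\begin{lemma}\label{lem:capture}
$\mes\mathcal C_n\lesssim\sigma^{1/8}\delta$.
\end{lemma}

\begin{proof}
Let $\zeta=\zeta_0(\sigma^{-1/2}R_*)$, where $0\le\zeta_0\le1$ is a fixed smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\vartheta>0$, let $\Gamma$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\vartheta,\infty)$, with $0\le\Gamma'\le2/\vartheta$. Put
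\[
f=\zeta\,\Gamma(D-Y^2/2).
\]
This function is supported in $|Y|\le2\sigma$, so $\int_{\mathcal X}f|_{s=0}\lesssim\sigma\delta$. On a captured curve, $\sup_sf=1$ once $\vartheta$ is small. Since $\sup_sf\le f|_{s=0}+\int|f'|\,ds$, by Fatou's lemma it suffices to prove $\langle|f'|\rangle\lesssim\sigma^{1/8}\delta$ uniformly in $\vartheta$.

By \eqref{eq:mean}, for almost every curve and time the point $(\xi,\Theta)$ is a point of differentiability of $D$. Where $D>0$, Lemma \ref{lem:depth}\,$ii)$ cancels the main terms of \eqref{eq:pend}:
\[
(D-Y^2/2)'=\nabla_\xi D\cdot\xi'+D_\Theta e_2-Ye_1 .
\]
Consequently
\[
|f'|\lesssim\sigma^{-1/2}|R_*'|\one_{|Y|\le2\sigma}
+\Gamma'(D-Y^2/2)\Big(\delta|\nabla_\xi D|+(\delta+R_*)|D_\Theta|+|Y|(\delta\sigma+\zeta R_*)\Big).
\]
We integrate in $Y$ first, using
\[
\int\Gamma'(D-Y^2/2)\,dY\le CD^{-1/2}\one_{D>0},\qquad\int|Y|\,\Gamma'(D-Y^2/2)\,dY\le2 .
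\]
Also $\zeta R_*\le2\sigma^{1/8}R_*^{3/4}$. Now \eqref{eq:mean}, \eqref{eq:R} and Lemma \ref{lem:depth}\,$iv)$ give
\[
\langle|f'|\rangle\lesssim\delta\big(\sigma^{1/2}+\sigma^{1/3}+\sigma+\sigma^{1/8}\big)\lesssim\sigma^{1/8}\delta .\qedhere
\]
\end{proof}

\subsection{Passage without capture}

Outside its oscillatory domains, the frozen pendulum can reverse its velocity only into the direction of the torque. This sign condition yields the following inequality. Put $\eta=\sigma\delta$.

\begin{lemma}\label{lem:virial}
There is a function $g_1(\xi,Y,\Theta)\ge0$ with $\langle g_1\rangle\lesssim\sigma^{-1/2}\delta$ such that, on every curve outside $\mathcal C_n$,
\[
\int_0^{T/\delta}\frac{\sigma L^2|Y|}{h^{3/2}}\,\one_{|Y|\ge\eta}\,ds\lesssim1+\int_0^{T/\delta}g_1\,ds .
\]
\end{lemma}

\begin{proof}
Let $S(Y)$ be smooth and odd, equal to $\sgn Y$ for $|Y|\ge\eta$, with $0\le S'\le2/\eta$. Consider
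\[
\mathcal M=L\,S(Y)\big(1-\sigma/\sqrt h\big).
\]
The last factor lies in $[0,1]$, so $|\mathcal M|\lesssim1$. By \eqref{eq:pend}, $|L'|\lesssim\delta$ and $|h'-LY|\lesssim\delta h+R\sqrt h$. Differentiating $\mathcal M$, we find
\[
\frac{\sigma L^2\,YS(Y)}{2h^{3/2}}-\mathcal M'\lesssim\delta+\frac{\sigma R}h+\frac{\one_{|Y|<\eta}}\eta\,(-LY')_+ .
\]

Consider a moment when $|Y|<\eta$. We have $-LY'=LU_\Theta-Le_1$ and $|e_1|\lesssim\eta+R_*$. As the curve is not captured, there are two possibilities. Either $R_*>\sigma^{1/2}$, and then $|LU_\Theta|\lesssim1\le\sigma^{-1/2}R_*$. Or $2D\le Y^2<\eta^2$, and then $(LU_\Theta)_+\le|L|\sigma\eta$ by Lemma \ref{lem:depth}\,$iii)$. In both cases
\[
(-LY')_+\lesssim\eta+\sigma^{-1/2}R_* .
\]
Integration in $s$ gives the stated inequality with
\[
g_1=\frac{\sigma R}h+\Big(1+\frac{R_*}{\eta\sigma^{1/2}}\Big)\one_{|Y|<\eta}.
\]
Since $h$ is comparable to $\sigma^2+Y^2$, \eqref{eq:mean} and \eqref{eq:R} give $\langle g_1\rangle\lesssim\delta+\eta+\sigma^{-1/2}\delta\lesssim\sigma^{-1/2}\delta$.
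\end{proof}

The next lemma shows that the error is produced by the torque.

\begin{lemma}\label{lem:corr}
There is a function $g_2(\xi,Y,\Theta)\ge0$ with $\langle g_2\rangle\lesssim\sigma/\lambda$ such that, on every curve,
\[
Z_n\lesssim\sigma\lambda+\int_0^{T/\delta}\Big(\frac{\sigma^2|L|}h+g_2\Big)ds .
\]
\end{lemma}

\begin{proof}
Fix a smooth function $f_0$ with $f_0(u)=0$ for $u\le7/2$ and $f_0(u)=\sqrt{2u-4}$ for $u\ge4$. Put
\[
v=\sgn(Y)\,\sigma f_0(h/\sigma^2)-Y .
\]
The first term vanishes for $|Y|\le\sigma$, so $v$ is smooth across $Y=0$. For $h\ge4\sigma^2$ we have $v=\sgn(Y)\sqrt{Y^2+2V}-Y$, with $Y^2+2V\ge h$. Considering this region and its complement separately, we get
\[
|v|+|v_\Theta|+|\nabla_\xi v|\le C\sigma^2/\sqrt h,\qquad|v_Y|\le C\sigma^2/h .
\]
The operator $Y\partial_\Theta-V_\Theta\partial_Y$ annihilates $h$, so it sends $v$ to $V_\Theta$. Hence, by \eqref{eq:pend},
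\[
v'=V_\Theta+v_Y(L+e_1)+v_\Theta e_2+\nabla_\xi v\cdot\xi'.
\]
Next, $V_\Theta/m=\partial V_n(\xi,\Theta)$ differs from $\partial V_n(x,\theta_n)$ by $\lesssim\sigma^2(\delta+\delta|Y|+R)$. Put $\Lambda=2|n|\lambda$. For $|Y|\le2\Lambda$ it follows that
\begin{equation}\label{eq:inner}
\big|(v/m)'-\partial V_n(x,\theta_n)\big|\lesssim\frac{\sigma^2|L|}h+\sigma\lambda\delta+\Big(\sigma+\frac{\sigma^2}h\Big)R .
\end{equation}
For $|Y|\ge\Lambda$ we have $|y_n|\ge|Y|/2$, because $|Y-y_n|\le|n|$. There \eqref{eq:scaled} gives
\begin{equation}\label{eq:outer}
\big|\big(V_n(x,\theta_n)/y_n\big)'-\partial V_n(x,\theta_n)\big|\lesssim\sigma^2\delta+\sigma^2/Y^2 .
\end{equation}

Let $0\le\chi\le1$ be a fixed smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
\[
u=\chi(Y/\Lambda)\,\frac vm+\big(1-\chi(Y/\Lambda)\big)\frac{V_n(x,\theta_n)}{y_n}.
\]
Then $|u|\lesssim\sigma$. Since $|Y'|\lesssim1$, differentiating the cutoff contributes $\lesssim\sigma^2Y^{-2}\one_{|Y|\ge\Lambda}$. Integrating $u'$ and using \eqref{eq:inner} and \eqref{eq:outer} proves the inequality with
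\[
g_2=\frac{\sigma^2}{Y^2}\one_{|Y|\ge\Lambda}+\Big(\sigma+\frac{\sigma^2}h\Big)R\,\one_{|Y|\le2\Lambda}.
\]
By \eqref{eq:mean} and \eqref{eq:R}, $\langle g_2\rangle\lesssim\sigma^2/\lambda+\sigma\lambda\delta$. This is $\lesssim\sigma/\lambda$ because $\lambda^2\delta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $g_3$ equal $\sigma^2|L|/h$ on the set where $|Y|<\eta$ or $\lambda|LY|\le\sqrt h$, and let it vanish elsewhere. Then
\begin{equation}\label{eq:split}
\frac{\sigma^2|L|}h\le g_3+\sigma\lambda\cdot\frac{\sigma L^2|Y|}{h^{3/2}}\one_{|Y|\ge\eta}.
\end{equation}
We estimate $\int g_3\,dY$ for fixed $\xi$ and $\Theta$, assuming $L\ne0$. Note that $g_3\le|L|$. The part $|Y|<\eta$ contributes $\lesssim\sigma\delta\le\sigma/\lambda$. In the remaining part, $|Y|\le\sigma$ forces $|Y|\le2\sigma/(\lambda|L|)$, which contributes at most $4\sigma/\lambda$. Finally, $|Y|\ge\sigma$ forces $|L|\le2/\lambda$, which contributes at most $(2/\lambda)\int\sigma^2h^{-1}dY\le C\sigma/\lambda$. Thus $\langle g_3\rangle\lesssim\sigma/\lambda$.

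By \eqref{eq:split} and Lemmas \ref{lem:virial} and \ref{lem:corr}, outside $\mathcal C_n$ we have $Z_n\lesssim\sigma\lambda+F_n$, where
\[
F_n=\int_0^{T/\delta}(\sigma\lambda g_1+g_2+g_3)\,ds,\qquad
\int_{\mathcal X}F_n\lesssim\sigma^{1/2}\lambda\delta+\frac\sigma\lambda\lesssim\frac{\sigma^{1/2}}\lambda .
\]
Lemma \ref{lem:capture} supplies the bound on $\mes\mathcal C_n$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sharpness of both terms}

Choose a smooth function $U$ on $\R$ with $U(\phi+2\pi)=U(\phi)-2\pi$, such that $U=0$ on $[0,1]$, $U<0$ on $(1,\infty)$, and $U$ has a strict local minimum. Its graph thus has a plateau and a well. Let $V$ be the periodic function of zero mean with $2V'=U'+1$. On $Q=\R\times\T$ consider
\begin{equation}\label{eq:ex}
H=\tfrac12(p+\gamma_1)^2+\tfrac12|\gamma|^2-q+\epsilon V(\phi_1).
\end{equation}
The first frequency is $w=p+2\gamma_1$. Take $T=1$, and let $\mathcal K$ be the set where $q,p,w,\gamma_2,\dots,\gamma_k$ lie in $[-1,1]$. Denote the reduced solution by $\bar q(t)$.

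\begin{theorem}\label{thm:sharp}
There are $c,C>0$ such that for the system \eqref{eq:ex}, all small $\epsilon$, and all $C\sqrt\epsilon\le\rho\le1/128$,
\[
\mes\Big\{X\in\Pi^{-1}(\mathcal K):\ \sup_{t\le1}|q(t)-\bar q(t)|>\rho\Big\}\ge c\Big(\frac\epsilon{\rho^2}+\sqrt\epsilon\Big).
\]
\end{theorem}

\begin{proof}
Write $\phi=\phi_1$, $y=w/\delta$ and $s=t/\delta$, where $\delta=\sqrt\epsilon$. Since $\dot p=1$, we have exactly
\begin{gather*}
\frac{d\phi}{ds}=y,\qquad\frac{dy}{ds}=-U'(\phi),\\
\frac d{dt}(q-\bar q)=\gamma_1(t)-\gamma_1(0)=\frac\delta2\big(y(s)-y(0)-s\big).
\end{gather*}
The function $\Xi=(y^2+4V+4\max|V|+1)^{1/2}$ satisfies $d\Xi/ds=y/\Xi$. Hence $|d\Xi/ds|\le1$, and $0\le\Xi-|y|\le C_2$ for a constant $C_2$.

Suppose that $|y|\le1$ at times $s_0$ and $s_0+\lambda$, where $0\le s_0\le1/(4\delta)$ and $4+4C_2\le\lambda\le1/(4\delta)$. Then $|y(0)|\le1+C_2+s_0$, so $|w(0)|\le1$ for small $\delta$. Also $y(s)\le1+C_2+s-s_0-\lambda$ for $s\ge s_0+\lambda$. Therefore $\frac d{dt}(q-\bar q)\le-\delta\lambda/4$ for $1/2\le t\le1$, and
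\begin{equation}\label{eq:delay}
\sup_{t\le1}|q-\bar q|\ge\delta\lambda/16 .
\end{equation}

\emph{The well.} Orbits starting in a fixed small neighborhood of the stable equilibrium in the $(\phi,y)$-cylinder have $|y|\le1$ forever. They form a set of measure at least $c\delta$. For them \eqref{eq:delay} holds with $s_0=0$ and $\lambda=1/(4\delta)$, and gives an error of at least $1/64>\rho$.

\emph{The plateau.} Take $\lambda=32\rho/\delta$ and consider the section
\[
\Sigma=\{\phi=1\bmod2\pi,\ -1/\lambda<y<0\}.
\]
An orbit through $\Sigma$ crosses the plateau with constant velocity, which takes a time longer than $\lambda$. If it meets $\Sigma$ at a time $s_0\le1/(4\delta)$, then \eqref{eq:delay} gives an error of at least $2\rho$.

Backward in time, such an orbit has $\phi$ increasing to infinity, and $y^2\ge4\pi i$ at $\phi=1+2\pi i$. So it never meets $\Sigma$ again. The flux through $\Sigma$ is $\int_0^{1/\lambda}y\,dy=1/(2\lambda^2)$. The corresponding initial points therefore fill an area $1/(8\delta\lambda^2)$ in $(\phi,y)$, which is an area $1/(8\lambda^2)=c\epsilon/\rho^2$ in $(\phi,w)$.
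\end{proof}

\begin{remark}
For $k=1$ the system \eqref{eq:ex} has the form considered in \cite[Theorem 5.4]{YK}, and the orbits in the well have an error of order one. So the nonvanishing of the frequency, which is implicit in that theorem, cannot be removed without allowing an exceptional set.
\end{remark}

\subsection{The role of the Hamiltonian structure}

\begin{example}
Consider the volume-preserving system
\[
\epsilon\dot\phi=w,\qquad\dot w=-\sin\phi,\qquad\dot z=\cos\phi,
\]
whose average has $\dot z=0$. On a rotation with energy $E=w^2/(2\epsilon)-\cos\phi\ge2$, the time mean of $\cos\phi$ is at most $-c/E$, and the period is $O(\sqrt\epsilon)$. For $C\sqrt\epsilon\le\rho\le c$, the error in $z$ at time $1$ therefore exceeds $\rho$ whenever $2\le E\le c/\rho$. These data have measure of order $\sqrt{\epsilon/\rho}$. At $\rho=\epsilon^{1/4}$ this is $\epsilon^{3/8}$, which violates \eqref{eq:intro}. In a Hamiltonian system, the oscillating force on the slow variables is, to leading order, the same force $\partial_\phi H_1$ that drives the pendulum. This is what Lemma \ref{lem:corr} uses.
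\end{example}

\begin{remark}
Positivity of the kinetic energy enters through the bound $n\cdot An\ge C_0^{-1}$. Our argument does not cover Hamiltonians for which $\partial^2_\gamma H_0$ is nondegenerate but indefinite, nor oscillating parts much larger than $\epsilon$. We leave the sharp estimates in these two cases open.
\end{remark}

\end{document}
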